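# A short proof that affine horospherical varieties are flexible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaifullin and Shafarevich proved that a normal affine complexity-zero horospherical variety without nonconstant invertible functions is flexible. We give a short elementary proof, which also covers non-normal varieties. It rests on one observation: on such a variety, every homogeneous vector field is either locally nilpotent or tangent to all orbits.

## 1. Introduction

Let $\mathbb K$ be an algebraically closed field of characteristic zero, and let $X$ be an irreducible affine variety over $\mathbb K$ with smooth locus $X^{\mathrm{reg}}$. A point $x\in X^{\mathrm{reg}}$ is *flexible* if $T_xX$ is spanned by tangent vectors to orbits of $\mathbb G_a$-actions on $X$. The variety $X$ is *flexible* if all its smooth points are flexible. When $\dim X\ge2$, this is equivalent to the infinite transitivity on $X^{\mathrm{reg}}$ of the group $\mathrm{SAut}(X)$ generated by all $\mathbb G_a$-actions [1, Theorem 0.1]. We will not need this equivalence.

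Let a connected linear algebraic group $G$ act on $X$. We call $X$ *complexity-zero horospherical* if $G$ has an open orbit and the stabilizer of a point of this orbit contains a maximal unipotent subgroup of $G$.

**Theorem.** *Let $X$ be an affine complexity-zero horospherical variety of a connected linear algebraic group $G$. If every invertible regular function on $X^{\mathrm{reg}}$ is constant, then $X$ is flexible. In particular, if $X$ is normal and $\mathbb K[X]^\times=\mathbb K^\times$, then $X$ is flexible.*

The last sentence is the main theorem of Gaifullin and Shafarevich [7, Theorem 3]. It follows from the preceding one because $\mathbb K[X^{\mathrm{reg}}]=\mathbb K[X]$ when $X$ is normal.

### Previous proofs

Normal toric varieties and cones over flag varieties were treated in [2], the case of semisimple $G$ in [11], and non-normal toric varieties in [4]. For arbitrary $G$ there are three earlier approaches.

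1. Gaifullin and Shafarevich [7] construct $\mathbb G_a$-actions from non-hyperbolic $\mathbb G_m$-actions by an inductive extension procedure. To find a flexible point, they use finite generation of the Cox ring and lift automorphisms to it.

2. Gaifullin and Kikteva [6] obtain the flexibility criterion without assuming normality. They combine the construction of [7] with Demazure roots and a combinatorial description of the orbits of codimension one.

3. Shafarevich [12] proves flexibility for all normal affine spherical varieties without nonconstant invertible functions. This is the shortest earlier proof we know. It uses colored cones, the local structure theorem and Luna's étale slice theorem to show that $G$ and $\mathrm{SAut}(X)$ together act transitively on $X^{\mathrm{reg}}$. It concludes with an argument of Timashev, based on the theory of $\mathrm{SAut}(X)$-orbits from [1]. Avdeev and Zhgoon [3] refine the first step and extend it to non-normal and quasiaffine spherical varieties, again using the local structure theorem and the slice theorem.

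### What is new

The statement of the Theorem is known, and the contribution of this note is the proof. It uses none of the tools just listed, nor the correspondence between $G$-orbits and faces of a cone. Apart from basic facts about varieties and algebraic groups, it needs only the decomposition of $\mathbb K[G]$ into simple modules. There are two new steps.

- We do not construct $\mathbb G_a$-actions transversal to the $G$-orbits. We take an arbitrary vector field and split it into homogeneous components. Any component that is not tangent to all orbits is automatically locally nilpotent (Lemma 1).
- We obtain a flexible point by computing one residue of a logarithmic $1$-form (Proposition 3, Step 1). This replaces the Cox ring in [7], the combinatorics in [6], and the theory of $\mathrm{SAut}(X)$-orbits in [12].

Lemma 1 uses a grading particular to horospherical varieties, so we do not reprove the more general spherical results of [12, 3].

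Several ideas come from earlier work. For toric varieties, Lemma 1 follows from the known description of homogeneous vector fields; see [5] and [8, Section 3]. Local nilpotency for reasons of degree is used in [7], and Corollary 2 is a counterpart of [7, Proposition 3]. Step 2 of Proposition 3 follows the closing argument of [7]. The idea that invariant divisors supply the directions missed by $[G,G]$ appears in [6]. No result of these papers is used in our proof.

## 2. Conventions

Put $A=\mathbb K[X]$. A $\mathbb K$-derivation $\partial$ of $A$ is a vector field on $X$, with value $\partial_x\in T_xX$ given by $\partial_x(f)=(\partial f)(x)$. It is a *locally nilpotent derivation* (LND) if each $f\in A$ is killed by some power of $\partial$. The LNDs are exactly the velocity fields of $\mathbb G_a$-actions, the action being $\exp(t\partial)$. Put
$$L_x=\operatorname{span}\{\partial_x:\ \partial\text{ is an LND of }A\}\subseteq T_xX .$$
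Thus a smooth point $x$ is flexible if and only if $L_x=T_xX$. We use three elementary facts.

**(a)** At a smooth point $x$, every tangent vector is the value of a derivation of $A$. Indeed, the vector extends to a vector field on a neighbourhood $\{h\ne0\}$ on which the tangent bundle is trivial, where $h\in A$ and $h(x)=1$. Multiplying this field by a large power of $h$ gives a derivation of $A$.

**(b)** If $\partial$ preserves the ideal of a locally closed subset $Y\subseteq X$, then $\partial_y\in T_yY$ for all $y\in Y$. In particular, this holds for the velocity field of a $\mathbb G_a$-action that preserves $Y$.

**(c)** For every automorphism $\varphi$ of $X$ we have $d\varphi(L_x)=L_{\varphi(x)}$, because a conjugate of an LND is an LND.

## 3. Homogeneous vector fields

In this section $X$ is an affine complexity-zero horospherical $G$-variety. Choose a point $x_0$ of the open orbit and a maximal unipotent subgroup $U$ fixing it. The unipotent radical of $G$ is normal and lies in $U$. It therefore fixes the open orbit pointwise and acts trivially on $X$. Dividing by it, we may assume that $G$ is reductive.

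We first recall the standard grading of $A$, due to Vinberg and Popov [13]. Let $B$ be the Borel subgroup containing $U$, and let $M$ be its character lattice, written additively. The algebra of right $U$-invariant functions on $G$ is graded by $M$:
$$\mathbb K[G]^U=\bigoplus_{\lambda\in M}S_\lambda,\qquad S_\lambda=\{f: f(gb)=\lambda(b)f(g)\ \text{ for all } g\in G,\ b\in B\}.$$
Under left translations, the nonzero $S_\lambda$ are simple and pairwise non-isomorphic $G$-modules. This holds because $\mathbb K[G]=\bigoplus_V V^*\otimes V$, where $V$ runs over the simple modules, and each $V^U$ is a line whose weight determines $V$. Consequently, every $G$-submodule of $\mathbb K[G]^U$ is a sum of some of the $S_\lambda$.

The orbit map $g\mapsto gx_0$ embeds $A$ in $\mathbb K[G]^U$ as a $G$-stable subalgebra. Hence $A$ is graded by the spaces $A_\lambda=A\cap S_\lambda$, and
$$\text{every $G$-stable ideal of $A$ is a sum of some of the $A_\lambda$.}\tag{1}$$
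Since $A$ is a finitely generated domain, $P=\{\lambda: A_\lambda\ne0\}$ is a finitely generated monoid.

A derivation $\partial$ is *homogeneous of degree* $e\in M$ if $\partial A_\lambda\subseteq A_{\lambda+e}$ for all $\lambda$. Since $A$ is finitely generated, every derivation is a finite sum of homogeneous ones.

**Lemma 1.** *A homogeneous derivation of $A$ is locally nilpotent or preserves every $G$-stable radical ideal.*

*Proof.* Let $\partial$ have degree $e$, and suppose that it is not locally nilpotent. Then some $f\in A_\mu$ satisfies $\partial^kf\ne0$ for all $k\ge0$, so $\mu+ke\in P$ for all $k\geq 0$. The cone $\mathbb Q_{\ge0}P$ is finitely generated, hence closed in $M\otimes\mathbb Q$, so it contains $e=\lim_{k\to\infty}(\mu+ke)/k$. Thus $ne\in P$ for some $n\ge1$. Choose $0\ne h\in A_{ne}$.

Let $I$ be a $G$-stable radical ideal. By (1), it suffices to show that $\partial a\in I$ whenever $0\ne a\in I\cap A_\lambda$. The product $a^nh$ is a nonzero element of $I\cap A_{n(\lambda+e)}$, so $A_{n(\lambda+e)}\subseteq I$ by (1). In particular $(\partial a)^n\in I$, and therefore $\partial a\in I$. ∎

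**Corollary 2.** *We have*
$$T_xX=L_x+T_x(Gx)\qquad\text{for all }x\in X^{\mathrm{reg}}.\tag{2}$$

*Proof.* By (a), the space $T_xX$ is spanned by the values $\partial_x$ of homogeneous derivations $\partial$. If $\partial$ is locally nilpotent, then $\partial_x\in L_x$. Otherwise $\partial$ preserves the ideal of $Gx$ by Lemma 1, and $\partial_x\in T_x(Gx)$ by (b). ∎

## 4. Flexibility

The rest of the proof uses horosphericity only through (2).

**Proposition 3.** *Let a connected reductive group $G$ act on an irreducible affine variety $X$ with an open orbit $O$. Suppose that (2) holds and that every invertible regular function on $X^{\mathrm{reg}}$ is constant. Then $X$ is flexible.*

*Proof.* We use (2) in the following form.

> $(\ast)$ If $Y\subsetneq X^{\mathrm{reg}}$ is closed and $G$-stable, and $L_y\subseteq T_yY$ for all $y\in Y$, then $Y$ is empty.

Indeed, a nonempty $Y$ has a smooth point $y$. There (2) gives $T_yX\subseteq T_yY$, which is impossible since $\dim Y<\dim X$.

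**Step 1: the points of $O$ are flexible.** Fix $x\in O$, let $H$ be its stabilizer, and put $G'=[G,G]$. Write $\mathfrak g,\mathfrak g',\mathfrak h$ for the Lie algebras of $G,G',H$. The semisimple algebra $\mathfrak g'$ is spanned by nilpotent elements, and these generate $\mathbb G_a$-subgroups of $G$. Hence $\mathfrak g'x\subseteq L_x$.

The group $G/G'H$ is a quotient of the torus $G/G'$, so it is a torus. Consider the projection
$$u=(u_1,\dots,u_r)\colon\ O=G/H\longrightarrow G/G'H\cong\mathbb G_m^{\,r}.$$
Each $u_i$ is an invertible function on $O$, and each element of $G$ multiplies it by a constant. Since $u$ is surjective, no nontrivial Laurent monomial in the $u_i$ is constant. The differential $d_xu$ is the projection $\mathfrak g/\mathfrak h\to\mathfrak g/(\mathfrak g'+\mathfrak h)$, so its kernel is $\mathfrak g'x$.

Suppose that $L_x\ne T_xX$, and take a nonzero covector vanishing on $L_x$. It vanishes on $\ker d_xu$, so it is the value at $x$ of a form
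$$\omega=\sum_{i=1}^r c_i\frac{du_i}{u_i},\qquad (c_1,\dots,c_r)\in\mathbb K^r\setminus\{0\}.$$
This form is $G$-invariant. By (c), it vanishes on $L_z$ for every $z\in O$. In other words,
$$\sum_i c_i\frac{\partial u_i}{u_i}=0\quad\text{in }\mathbb K(X)\qquad\text{for every LND }\partial.\tag{3}$$

The divisors of $u_1,\dots,u_r$ on $X^{\mathrm{reg}}$ are linearly independent over $\mathbb Z$, since a relation would give a nonconstant monomial in the $u_i$ that is invertible on $X^{\mathrm{reg}}$. An integer matrix has the same rank over $\mathbb K$ as over $\mathbb Q$, so these divisors remain independent over $\mathbb K$. Hence there is a prime divisor $D\subset X^{\mathrm{reg}}$ along which $\omega$ has nonzero residue:
$$c:=\sum_i c_im_i\ne0,\qquad\text{where } m_i=\operatorname{ord}_D(u_i).$$
The $u_i$ are invertible on $O$, so $D$ is an irreducible component of $X^{\mathrm{reg}}\setminus O$. As $G$ is connected, $D$ is $G$-stable.

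Let $\mathfrak p\subset A$ be the ideal of $D$, and let $t$ be a uniformizer of the discrete valuation ring $R=A_{\mathfrak p}$. Write $u_i=t^{m_i}w_i$ with $w_i\in R^\times$. Any LND $\partial$ of $A$ extends to a derivation of $R$, and (3) gives
$$c\,\frac{\partial t}{t}=-\sum_i c_i\frac{\partial w_i}{w_i}\in R .$$
Thus $\partial t\in tR$. It follows that $\partial$ preserves $tR$, and hence also $\mathfrak p=A\cap tR$. By (b), we have $L_y\subseteq T_yD$ for all $y\in D$. This contradicts $(\ast)$.

**Step 2: all smooth points are flexible.** Let $Y$ be the set of non-flexible points of $X^{\mathrm{reg}}$. It is closed in $X^{\mathrm{reg}}$, because vector fields that span the tangent space at a smooth point also do so nearby. By Step 1, $Y\ne X^{\mathrm{reg}}$. By (c), $Y$ is stable under $G$ and under every $\mathbb G_a$-action. Then (b) gives $L_y\subseteq T_yY$ for all $y\in Y$, and $Y$ is empty by $(\ast)$. ∎

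**Proof of the Theorem.** As shown at the start of Section 3, we may assume that $G$ is reductive. Corollary 2 gives (2), so Proposition 3 applies. ∎

## 5. Complements

The remarks below recover three further known results. They are not needed for the Theorem.

**The converse** ([4, 6]). An invertible function on $X^{\mathrm{reg}}$ is constant on each $\mathbb G_a$-orbit in $X^{\mathrm{reg}}$, so its differential vanishes on every $L_x$. If $X$ is flexible, the function is therefore constant. Thus the hypothesis of the Theorem is also necessary.

**Semisimple groups** ([11]). If $G$ is semisimple, then $T_xX=\mathfrak g'x\subseteq L_x$ for $x\in O$, so Step 1 needs no hypothesis on invertible functions. Hence every affine complexity-zero horospherical variety of a semisimple group is flexible, whether or not it is normal.

**Smooth varieties** ([7, Theorem 2]). *If a reductive group $G$ acts with an open orbit on a smooth irreducible affine variety $X$ with $\mathbb K[X]^\times=\mathbb K^\times$, then $X$ is flexible.*

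For this statement we use, as [7] does, the following corollary of Luna's slice theorem: a smooth affine $G$-variety with only constant invariant functions is equivariantly isomorphic to a $G$-vector bundle $p\colon X\to Z$ over its closed orbit $Z$. See [9, III.1, Corollaire 2] or [10, Theorem 6.7].

We may assume that $G$ is connected. As in [1, Theorem 5.6] and [12], each section $s$ of the bundle defines a $\mathbb G_a$-action $z\mapsto z+t\,s(p(z))$. Since $Z$ is affine, the sections span every fibre, so $\ker d_xp\subseteq L_x$ for all $x\in X$. Moreover, $d_xp$ maps $T_x(Gx)$ onto $T_{p(x)}Z$. This gives (2), and Proposition 3 applies.
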